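# Dark-state switching and the first-order transition of the strongly dispersive Jaynes-Cummings oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time dynamics of the driven dissipative Jaynes-Cummings oscillator in the dispersive limit of large critical photon number $N$, with weak spontaneous emission. We prove that the Master Equation reduces, in trace norm and uniformly in time, to a rate equation for three Gaussian states. These are the dim and bright states of dispersive bistability, and the 'dark state' previously found in simulations. The dark state keeps a finite stationary weight and controls the switching between the other two. The first-order transition occurs where its amplitude crosses the separatrix between the dim and bright states, and we obtain the steady state throughout the transition window. The relaxation time grows at most linearly with $N$, even at the transition.

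## I. INTRODUCTION

A bistable quantum oscillator usually changes its state by quantum activation, a large fluctuation that carries it over a saddle point [1]. The standard example is the Duffing oscillator. Its steady state is known exactly [2], and in the limit of many photons it has a first-order transition with an exponentially long relaxation time [3].

The Jaynes-Cummings (JC) oscillator can also jump between its two ladders of dressed states [4,5]. For a resonant qubit, Peano and Thorwart found that these jumps are suppressed only as a power law and dominate the escape from the bright state [6]. Lifetimes at resonance have since been studied by numerical scaling [7], by experiment [8], and through the statistics of simulated photodetection records [9]. For a detuned qubit, the semiclassical response of each ladder is known [10], and Sete, Gambetta and Korotkov have calculated the rates of jumps between the ladders [11].

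In the strongly dispersive regime, Mavrogordatos *et al.* gave numerical evidence of a third metastable state, with very few photons and an inverted qubit [12,13]. They called it the *dark state*, described it as rare, and linked it to a qubit flip and to a solution of the neoclassical equations. To our knowledge, the steady state, the phase boundary and the relaxation time in this regime have not been derived from the Master Equation (ME).

In this paper we derive all three in the limit of large critical photon number $N$, without a secular approximation or a truncation of the Hilbert space. We show that:

**(1)** The dim, bright and dark states obey a closed rate equation, and the stationary weight of the dark state does not vanish as $N\to\infty$.

**(2)** The first-order transition lies where the dark state crosses the separatrix between the other two.

**(3)** Within a distance $N^{-1/2}$ of the crossing, the dark state branches into the dim and bright states according to an explicit error function.

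**(4)** The relaxation time is at most of order $N$ everywhere, so there is no exponential slowing down.

Section II defines the model and the limit. Section III constructs the three states, and Sec. IV gives the switching dynamics and the transition. The technical proofs are in the Appendix.

## II. MODEL AND METHODS

We take the model of Ref. [12], with the qubit a frequency $\delta$ below the cavity and the drive a frequency $\Delta$ above it. With $\hbar=1$ and a phase absorbed in $\sigma_-$,

$$H=-\Delta\left(a^\dagger a+\tfrac12\sigma_z\right)-\tfrac12\delta\sigma_z+g(a^\dagger\sigma_-+a\sigma_+)+i\varepsilon_d(a^\dagger-a),\tag{1}$$

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+2\kappa\mathcal D[a]\rho+\gamma\mathcal D[\sigma_-]\rho,\tag{2}$$

where $\mathcal D[X]\rho=X\rho X^\dagger-\frac12\{X^\dagger X,\rho\}$. Since the couplings are linear in $a$, finite photon-number moments remain finite and $e^{t\mathcal L}$ preserves the trace [14]. It does not increase the trace norm, which we write as $\|\cdot\|$. Identities are derived for states with finite moments and extended by continuity.

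We define

$$N=\frac{\delta^2}{4g^2},\qquad \lambda=\frac{g^2}{\delta},\qquad f=\frac{\varepsilon_d}{\sqrt N},\qquad \nu=\gamma+\frac\kappa N,\tag{3}$$

so that $\delta=4\lambda N$ and $g=2\lambda\sqrt N$. We let $N\to\infty$ at fixed $\kappa>0$, under two assumptions:

- The parameters $\lambda,f,\Delta$ converge to limits with $\lambda>0$, $f>0$ and $\Delta\ge0$.
- Spontaneous emission is weak, $\gamma\ln N\to0$. This includes $\gamma=0$.

We can then fix an intermediate time $T$ with

$$T/\ln N\to\infty,\qquad T(\gamma+N^{-1/2})\to0.\tag{4}$$

The letters $c,C$ denote positive constants independent of $N$. Error terms for states are in trace norm.

For a scaled field amplitude $z=\alpha/\sqrt N$, the qubit sees the Hamiltonian $Nh(z)$ to leading order, where $h=2\lambda(-\sigma_z+\bar z\sigma_-+z\sigma_+)$. With $r=\sqrt{1+|z|^2}$, the eigenvalues of $h$ are $2s\lambda r$ for $s=\pm$. The eigenvectors are

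$$|+\rangle=\frac{(1+r)|g\rangle+z|e\rangle}{\sqrt{2r(1+r)}},\qquad |-\rangle=\frac{(1+r)|e\rangle-\bar z|g\rangle}{\sqrt{2r(1+r)}}.\tag{5}$$

Thus $s=+$ labels the ground-state ladder. We write $P_s(z)=|s\rangle\langle s|$ and $X^{ss'}=\langle s|X|s'\rangle$, and "diagonal" always refers to this basis. In particular,

$$\sigma_-^{ss}=\frac{sz}{2r},\qquad \sigma_-^{+-}=\frac{1+r}{2r},\qquad \sigma_-^{-+}=-\frac{z^2}{2r(1+r)}.\tag{6}$$

Our main tool is the $Q$ function with the qubit left untraced. It is the positive $2\times2$ matrix $Q(z)=(N/\pi)\langle\sqrt Nz|\rho|\sqrt Nz\rangle$, and it defines two positive measures of combined mass one,

$$\mu_s(\varphi)=\int\varphi(z)\,{\rm tr}[P_s(z)Q(z)]\,d^2z.\tag{7}$$

## III. FROM THE NEOCLASSICAL FLOWS TO THE METASTABLE STATES

### A. The two dressed flows

The velocity of the scaled field is the matrix $V=f-(\kappa-i\Delta)z-2i\lambda\sigma_-$. Its diagonal elements give one flow for each ladder [5,10]:

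$$\dot z=v_s(z)=f-(\kappa-i\Delta)z-is\lambda z/r.\tag{8}$$

We identify $\mathbb C$ with $\mathbb R^2$. The Jacobian $J$ of $v_s$ acts as

$$Jy=\left[-\kappa+i\Delta-is\lambda\frac{1+r^2}{2r^3}\right]y+m_s\bar y,\qquad m_s=\frac{is\lambda z^2}{2r^3}.\tag{9}$$

Forward orbits are bounded, since $d|z|/dt\le f-\kappa|z|$. Because ${\rm tr}J=-2\kappa$, areas contract and there is no closed invariant curve. The fixed points are nonzero, and are the finitely many solutions of

$$f^2=(r^2-1)\left[\kappa^2+(\Delta-s\lambda/r)^2\right].\tag{10}$$

By the Poincaré-Bendixson theorem, every orbit converges to one of them. The derivative of the right side of Eq. (10) with respect to $r^2$ is

$$\det J=\kappa^2+(\Delta-s\lambda/r)(\Delta-s\lambda/r^3).$$

For $s=-$ this is positive. There is then a single fixed point, the *dark point* $z_d$, and it attracts the whole plane. It is not a fixed point of the other flow, since $v_+-v_-=-2i\lambda z/r$.

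For $s=+$, Eq. (10) is a quartic in $r$ with a root below $-1$. It has at most three physical roots, counted with multiplicity. We call the system *bistable* when the limiting parameters give three distinct roots. In order of increasing $r$, they are an attractor $z_D$ (dim), a saddle $z_U$, and an attractor $z_B$ (bright).

The two outgoing branches of the saddle end at different attractors, since they would otherwise form a closed invariant curve. The two basins are divided by the stable manifold $W$ of the saddle, the *separatrix*.

### B. The metastable states and their decay

Let $z_j$ be an attractor of $v_s$. Let $G_j$ be the Gaussian cavity state centered at $\sqrt Nz_j$ whose Wigner function has covariance matrix

$$\Sigma_j=\frac\kappa2\int_0^\infty e^{Jt}e^{J^{\sf T}t}dt,\qquad J=J(z_j),\tag{11}$$

in the variables $({\rm Re}\,\alpha,{\rm Im}\,\alpha)$. We define the metastable state and its flipped partner,

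$$\rho_j=P_s(z_j)\otimes G_j,\qquad \rho_j'=P_{-s}(z_j)\otimes G_j.\tag{12}$$

The flip rate is $\Gamma_j=\Gamma_s(z_j)$, where

$$\Gamma_s(z)=\frac14\left(1-\frac sr\right)^2\left(\gamma+\frac{\kappa}{2Nr^2}\right).\tag{13}$$

The term in $\kappa$ is the large-photon-number form of the rates of Ref. [11]. Since $z_j\ne0$, we have $c\nu\le\Gamma_j\le\nu$.

**Lemma 1.** *There is an operator $\hat\rho_j=\rho_j+o(1)$ such that*

$$\mathcal L\hat\rho_j=\Gamma_j(\rho_j'-\rho_j)+o(\nu).\tag{14}$$

To this accuracy, a flip is the only way to leave $\rho_j$.

### C. The fate of a flipped state

A flip of the dim or bright state sends the field to $z_d$. A flip of the dark state releases the field into the flow $v_+$, starting from $z_d$. The outcome then depends on the signed distance $\xi_N$ from $z_d$ to $W$, counted as positive in the bright basin.

Suppose that $\sqrt N\xi_N\to x\in[-\infty,\infty]$, and set

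$$q=\frac12\left[1+{\rm erf}\left(\frac{x}{\sqrt2\,w}\right)\right].\tag{15}$$

Away from the separatrix $x=\pm\infty$, so $q$ is $1$ or $0$. When the limiting $z_d$ lies on $W$, let $\mathbf n$ be the unit normal there, pointing into the bright basin, and let $\zeta(t)$ be the orbit of $v_+$ from $z_d$. The width $w$ is given by

$$w^2=\mathbf n^{\sf T}\Sigma_d\,\mathbf n+\frac\kappa2\int_0^\infty e^{4\kappa t}\frac{|v_+(\zeta(t))|^2}{|v_+(z_d)|^2}\,dt.\tag{16}$$

The first term is the noise of the dark state, and the second is the noise gathered on the way to the saddle. The integral converges because the stable eigenvalue of the saddle is below $-2\kappa$.

**Lemma 2.** *(a) If a sequence of states $\rho$ has $\mu_s(K)\to1$ for a compact subset $K$ of the basin of $z_j$, then $e^{T\mathcal L}\rho=\rho_j+o(1)$.*

*(b) In the bistable case, $e^{T\mathcal L}\rho_d'=q\rho_B+(1-q)\rho_D+o(1)$.*

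## IV. SWITCHING DYNAMICS AND THE STEADY STATE

### A. Relaxation from an arbitrary state

To find the steady state, we must exclude any process slower than the flips. We measure the field amplitude carried by an operator by $M(X)=\|aX\|/\sqrt N$. For a state,

$$\langle\sqrt{a^\dagger a}\rangle\le\sqrt NM(\rho)\le\langle a^\dagger a\rangle^{1/2}.$$

Equation (2) gives the identity $a\mathcal LX=\mathcal L(aX)+[(i\Delta-\kappa)a+\varepsilon_d-ig\sigma_-]X$. Integrating it yields

$$M(e^{t\mathcal L}X)\le e^{-\kappa t}M(X)+M_0\|X\|,\qquad M_0=(f+2\lambda)/\kappa.\tag{17}$$

The next lemma says that every initial state passes through the dark state with finite probability.

**Lemma 3.** *There are constants $\tau,p>0$ such that, for every sequence of states with $M(\rho)$ bounded,*

$$e^{(\tau/\nu)\mathcal L}\rho=p\rho_d+(\text{a positive operator})+o(1).\tag{18}$$

**Theorem 1.** *For large $N$ the ME has a unique steady state $\rho_{\rm ss}$, and every solution obeys*

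$$\|\rho(t)-\rho_{\rm ss}\|\le C\left(1+\sqrt{\langle a^\dagger a\rangle_{t=0}/N}\right)e^{-c\nu t}.\tag{19}$$

*Conversely, $\|e^{t\mathcal L}(\rho_d-\rho_d')\|\ge1$ for $t\le c/\nu$. The relaxation time is therefore of order $(\gamma+\kappa/N)^{-1}$.*

Bistability is not assumed. The theorem holds on the transition line and on the edges of the bistable region as well.

*Proof.* We adapt the weighted-norm proof of Harris' theorem [15]. Let $\Phi=e^{(\tau/\nu)\mathcal L}$ and $\|X\|_*=\|X\|+\beta M(X)$, with $\beta=p/(4M_0)$.

Take $X$ Hermitian and traceless with $\|X\|=2$. Its positive and negative parts $X_\pm$ are states. Each is $\pm X$ multiplied on the right by a projector, so $M(X_\pm)\le M(X)$. For large $N$, Eq. (17) gives $M(\Phi X)\le M(X)/4+2M_0$.

If $M(X)\le8M_0$, Lemma 3 applied to $X_\pm$ gives $\|\Phi X\|\le2-p$. Hence $\|\Phi X\|_*\le2-p/2+\beta M(X)/4$.

If $M(X)>8M_0$, then $\|\Phi X\|_*\le2+\beta M(X)/2$, with $\beta M(X)>2p$.

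In both cases $\|\Phi X\|_*\le(1-c)\|X\|_*$. Thus $\Phi$ has a unique fixed state with finite $M$. It is stationary because $\Phi$ commutes with $e^{t\mathcal L}$, and Eq. (17) gives $M(\rho_{\rm ss})\le M_0$. This proves Eq. (19). States with finite $M$ are dense, so there is no other steady state.

For the converse, $\mu_+(1)$ is $o(1)$ in $\rho_d$ and $1-o(1)$ in $\rho_d'$. By Eq. (A5) of the Appendix, it changes by at most $C\nu t+o(1)$. ∎

### B. The three-state rate equation

Consider the populations defined by

$$\dot p_D=-\Gamma_Dp_D+(1-q)\Gamma_dp_d,\qquad \dot p_B=-\Gamma_Bp_B+q\Gamma_dp_d,\tag{20}$$

with $p_d=1-p_D-p_B$.

**Theorem 2.** *In the bistable case, let $\rho(0)=\sum_jp_j(0)\rho_j$ be any mixture of the three states. Then*

$$\sup_{t\ge0}\Big\|\rho(t)-\sum_{j=D,B,d}p_j(t)\rho_j\Big\|\to0.\tag{21}$$

*The steady state is*

$$\rho_{\rm ss}=\frac{(1-q)\Gamma_D^{-1}\rho_D+\Gamma_d^{-1}\rho_d+q\,\Gamma_B^{-1}\rho_B}{(1-q)\Gamma_D^{-1}+\Gamma_d^{-1}+q\,\Gamma_B^{-1}}+o(1).\tag{22}$$

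*Proof.* We add to each metastable state the population that is in transit after a flip:

$$Y_j=\hat\rho_j+\Gamma_j\int_0^Te^{t\mathcal L}\rho_j'\,dt.$$

Since $\nu T\to0$, we have $Y_j=\rho_j+o(1)$. Lemma 1 gives

$$\mathcal LY_j=\Gamma_j\left(e^{T\mathcal L}\rho_j'-\rho_j\right)+o(\nu).$$

By Lemma 2, $e^{T\mathcal L}\rho_j'$ equals $Y_d+o(1)$ for $j=D,B$, and $qY_B+(1-q)Y_D+o(1)$ for $j=d$. Hence $\sum_jp_j(t)Y_j$ solves the ME up to a residual $o(\nu)$. Contractivity then proves Eq. (21) for $t\le L/\nu$, with any fixed $L$.

At later times, $\rho(t)$ is within $Ce^{-cL}$ of $\rho_{\rm ss}$ by Theorem 1. The $p_j(t)$ are equally close to their stationary values, because both $D$ and $B$ feed $d$ at a rate of at least $c\nu$. Letting $N\to\infty$ and then $L\to\infty$ gives Eqs. (21) and (22). ∎

When $z_d$ lies in the dim basin, the bright state is absent from the limiting steady state. When $z_d$ lies in the bright basin, the dim state is absent. **The first-order transition is therefore located by the condition $z_d\in W$.** Where the crossing is transversal, it is rounded over a range of order $N^{-1/2}$ in $f$ or $\Delta$, with the profile given by Eqs. (15), (16) and (22).

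The dark state survives in both phases. For $\gamma=0$, its weight relative to the other surviving state $j$ tends to

$$\frac{p_d}{p_j}=\left[\frac{r_d^2\,(r_j-1)}{r_j^2\,(r_d+1)}\right]^2.\tag{23}$$

It is entered less often as $N$ grows, but each visit lasts longer in the same proportion.

### C. The transition line for weak damping

For $\kappa\ll\lambda$ the condition $z_d\in W$ becomes algebraic. The limit $N\to\infty$ is taken first. At $\kappa=0$, the flow $v_+$ conserves

$$E(z)=2\lambda r-\Delta|z|^2+2f\,{\rm Im}\,z.$$

It has three fixed points when $0<\Delta<\lambda$ and $0<f<f_*=(\lambda^{2/3}-\Delta^{2/3})^{3/2}$. The fixed points of both flows have the form $z_j=iy_j$, with

$$f=y\left(\Delta-\frac{s\lambda}{\sqrt{1+y^2}}\right),\qquad y_U<y_D<0<y_d<y_B.\tag{24}$$

The dim point is a local minimum of $E$ and the bright point is its maximum. Each is surrounded by closed level curves up to the level $E(z_U)$.

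Weak damping changes $E$ by $-\kappa\oint z\cdot\nabla E\,dt+O(\kappa^2)$ per revolution. The integral is proportional to the enclosed area, and the change moves the orbit inward. For small enough $\kappa$, each of these level curves therefore lies in the basin of the point it encloses.

Since $E(iy)$ increases between $y_D$ and $y_B$, the dark point is in the bright basin if $E(iy_d)>E(iy_U)$, and in the dim basin if the inequality is reversed. The transition line tends to

$$E(iy_d)=E(iy_U).\tag{25}$$

The difference $E(iy_d)-E(iy_U)$ is negative as $f\to0$ and positive at $f_*$, where $y_U=y_D$. Its derivative with respect to $f$ is

$$2(y_d-y_U)+\frac{4\lambda y_d}{r_d}\frac{dy_d}{df}>0.$$

Equation (25) thus has exactly one solution $f_c(\Delta)$, and both phases occur.

As $\Delta\to\lambda$, the photon numbers are small compared with $N$ and the Duffing Hamiltonian becomes accurate. Here $y_d$ is negligible and $E(iy)-2\lambda\simeq(\lambda-\Delta)y^2-\lambda y^4/4+2fy$. Equation (25) requires this expression and its derivative to vanish at $y_U$. It follows that $y_U^2\simeq4(\lambda-\Delta)/(3\lambda)$ and

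$$f_c^2/f_*^2\to\tfrac12.\tag{26}$$

For comparison, the hypergeometric series that normalizes the exact Duffing solution [2] has, at weak damping, two groups of dominant terms. They lie at the outer roots of $X(1-X)^2=4f^2/(27f_*^2)$. They balance when $3X+2\ln|1-X|$ is equal at the two roots, which gives $f^2\approx0.24f_*^2$. The Duffing reduction thus underestimates the transition power by a factor of about two, because it omits the dark state.

Reference [12] uses $g/\delta=0.14$, $g/\gamma=3347$, $2\kappa/\gamma=12$ and $\varepsilon_d/\gamma=100$. For these values, Eq. (25) gives $\Delta\approx0.72\lambda\approx56.4\kappa$. This falls within the interval $55.83\le\Delta/\kappa\le57.50$ over which the transition is displayed there.

The comparison is only indicative, since $N\approx13$ and $\gamma/\kappa=1/6$. At $\gamma=0$, Eq. (13) gives a dark-state lifetime of about 50 photon lifetimes, shorter than the roughly 150 quoted from trajectory histograms in that work.

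## V. CONCLUDING DISCUSSION

We have shown that the dark state is one of three states that make up the long-time dynamics of the strongly dispersive JC oscillator. Each flip to the excited ladder returns the field to the same point, as in stochastic resetting [16]. The basin containing that point determines the phase, and the flip rate determines the relaxation time. No activation barrier enters either result. The outcome is a discontinuous transition whose relaxation time is only linear in $N$ at $\gamma=0$.

The theorems are asymptotic, and we have not estimated their accuracy at a given $N$. They concern the solution of the ME and not individual measurement records. They do not cover $\gamma$ of order $\kappa$, or the resonant limit of Refs. [5–9], where the dim state lies at the degeneracy of the two ladders.

## APPENDIX: PROOFS OF THE LEMMAS

### 1. Expansion about an attractor (Lemma 1)

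First take $\gamma=0$. Put $\eta=N^{-1/2}$ and $b=a-\sqrt Nz_j$, and evaluate $h$, $V$ and $P_\pm$ at $z_j$. Then $\mathcal L=-i[H',\cdot]+2\kappa\mathcal D[b]$ exactly, with

$$H'=\eta^{-2}h+i\eta^{-1}(b^\dagger V-V^\dagger b)-\Delta(b^\dagger b+\sigma_z/2).$$

Let $\mathcal P$ be the space of operators whose Wigner function is a polynomial times that of $G_j$. Its elements are trace class, and it is closed under multiplication by $b$ and $b^\dagger$. We use formal series in $\eta$ whose coefficients are $2\times2$ matrices over $\mathcal P$.

The commutator with $h$ is invertible on off-diagonal matrices. A formal Schrieffer-Wolff transformation [17], $U=\exp(\eta S_1+\eta^2S_2+\cdots)$ with $S_k$ polynomial in $b,b^\dagger$, therefore makes $U^\dagger H'U$ diagonal to all orders. The first term is

$$S_1^{-s,s}=\frac{sB}{2r},\qquad B=b^\dagger\sigma_-^{-s,s}+b\,\sigma_+^{-s,s}.$$

Because $v_s(z_j)=0$, the $(s,s)$ block of $U^\dagger H'U$ is a constant plus

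$$-\Delta b^\dagger b+(s\lambda/r)B^\dagger B+O(\eta).$$

The jump operator becomes $b+\eta[b,S_1]+O(\eta^2)$. The matrix $[b,S_1]$ is constant and off-diagonal, with $[b,S_1]^{-s,s}=s\sigma_-^{-s,s}/(2r)$.

By Eq. (6), the leading generator $\mathcal L_0$ in the $(s,s)$ block has the drift (9), and so $\mathcal L_0G_j=0$. The derivatives of order $k$ of the Wigner function of $G_j$ span a finite-dimensional invariant space. On it, the eigenvalues of $\mathcal L_0$ are sums of $k$ eigenvalues of $J$. These have negative real parts for $k\ge1$, so $\mathcal L_0$ is invertible on the traceless elements of $\mathcal P$.

Apply the transformed generator to

$$\tilde\rho=P_s\otimes(G_j+\eta G^{(1)}+\eta^2G^{(2)})+\eta^3X_3+\eta^4X_4,$$

with $X_3,X_4$ off-diagonal. These two terms affect the diagonal blocks only at order $\eta^4$. We treat the blocks in turn.

- The $(-s,-s)$ block is $2\kappa\eta^2|\sigma_-^{-s,s}|^2G_j/(4r^2)+O(\eta^3)=\Gamma_jG_j+O(\eta^3)$.
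- The off-diagonal blocks start at order $\eta$. We cancel the orders $\eta$ and $\eta^2$ through $-i[h,X_3]$ and $-i[h,X_4]$.
- The $(s,s)$ block at order $\eta^k$ is $\mathcal L_0G^{(k)}$ plus a known term. By trace conservation, the known term has trace $0$ for $k=1$ and $-N\Gamma_j$ for $k=2$. We can thus choose $G^{(1)},G^{(2)}$ so that this block is $-\Gamma_jG_j+O(\eta^3)$.

Let $\hat\rho_j$ be $U\tilde\rho U^\dagger$ truncated after order $\eta^4$. The generator contains only the powers $\eta^{-2}$, $\eta^{-1}$ and $1$, so $\mathcal L\hat\rho_j$ is a finite sum and the truncation affects only orders $\eta^3$ and higher. This gives Eq. (14) with error $O(\eta^3)$. The bound is uniform because the coefficients are continuous in the parameters.

Spontaneous emission adds $\gamma|\sigma_-^{-s,s}|^2(\rho_j'-\rho_j)$, an off-diagonal term of order $\gamma$, and an error $O(\gamma\eta)$. An off-diagonal correction to $\hat\rho_j$ of order $\gamma\eta^2$ cancels the second of these. The total error is $O(\nu\eta)$. ∎

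### 2. Equation of motion for the $Q$ function

For a matrix function $F$, let

$${\rm Op}(F)=\frac N\pi\int F(z)\otimes|\sqrt Nz\rangle\langle\sqrt Nz|\,d^2z.$$

In the unscaled variable $\alpha$, we have $a\,{\rm Op}(F)={\rm Op}(\alpha F)$ and $a^\dagger{\rm Op}(F)={\rm Op}(\bar\alpha F-\partial_\alpha F)$. These rules and their adjoints turn Eq. (2) into the exact equation

$$\frac d{dt}\int{\rm tr}(QF)=\int{\rm tr}\left\{Q\left(iN[h,F]+\mathcal A_0F+\mathcal A_1F\right)\right\}.\tag{A1}$$

Here $\partial=\partial/\partial z$, $\bar\partial=\partial/\partial\bar z$, and

$$\mathcal A_0F=\partial_tF+V\partial F+(\bar\partial F)V^\dagger-\tfrac{i\Delta}2[\sigma_z,F],$$

$$\mathcal A_1F=\tfrac{2\kappa}N\partial\bar\partial F+\gamma\left(\sigma_+F\sigma_--\tfrac12\{\sigma_+\sigma_-,F\}\right).$$

We use the method of perturbed test functions [18]. For real $\varphi(z,t)$, take $F=F_0+F_1+F_2$ with $F_0=\varphi P_s$. The corrections are off-diagonal and solve

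$$iN[h,F_1]=-(\mathcal A_0F_0)^{\rm off},\qquad iN[h,F_2]=-(\mathcal A_0F_1+\mathcal A_1F_0)^{\rm off}.$$

The expression multiplying $Q$ on the right of Eq. (A1) is then

$$(\mathcal A_0F_0+\mathcal A_0F_1+\mathcal A_1F_0)^{\rm diag}+\mathcal A_0F_2+\mathcal A_1(F_1+F_2).\tag{A2}$$

Differentiating $h=2s\lambda r(2P_s-1)$ gives $\partial P_s=s\sigma_+^{\rm off}/(2r)$. The diagonal elements of $V\partial P_s$ are therefore imaginary, and they cancel against their conjugates. Hence

$$(\mathcal A_0F_0)^{\rm diag}=(\partial_t\varphi+v_s\cdot\nabla\varphi)P_s.$$

*Localized test functions.* Call $\varphi$ *admissible* if it is supported in a fixed disk and its derivatives of order $k\le4$ in $(z,t)$ are $O(N^{k/2})$. Then $F_1$, $F_2$ and the last two terms of Eq. (A2) are $O(N^{-1/2})$.

To this accuracy, only second derivatives of $\varphi$ contribute to $(\mathcal A_0F_1)^{\rm diag}$. They come from the part $V^{-s,s}\partial\varphi/(4isN\lambda r)$ of $F_1^{-s,s}$. In the $(-s,-s)$ element they are imaginary and cancel. In the $(s,s)$ element they give $-{\rm Re}(m_s\partial^2\varphi)/N$, since $V^{+-}V^{-+}=\lambda^2z^2/r^2$. For every initial state we obtain

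$$\mu_s(\varphi)\Big|_0^t=\int_0^t\mu_s\left(\partial_t\varphi+v_s\cdot\nabla\varphi+\frac{\mathcal K_s\varphi}N\right)dt'+O\left((1+t)(\gamma+N^{-1/2})\right),\tag{A3}$$

where $\mathcal K_s=2\kappa\partial\bar\partial-(m_s\partial^2+\bar m_s\bar\partial^2)/2$. The result extends to complex $\varphi$ by linearity.

In particular, suppose that $\partial_t\varphi+v_s\cdot\nabla\varphi\ge0$ and that the second derivatives of $\varphi$ in $z$ are bounded by $C/\ell(t)^2$. Then for $t\le T$,

$$\mu_s(\varphi)\Big|_0^t\ge-C\int_0^t\frac{dt'}{N\ell(t')^2}-o(1).\tag{A4}$$

If $\ell$ is constant and independent of $N$, the loss is $o(1)$. If $\ell$ varies exponentially and stays above $R/\sqrt N$, the loss is at most $C/R^2+o(1)$.

*Ladder populations.* Now take $F_0=P_+$. Derivatives of $P_+$ of order $k$ are $O(r^{-k})$, which compensates the linear growth of $V$. Thus $F_1=O(1/N)$ and $F_2=O(\nu/N)$ on the whole plane, and the last two terms of Eq. (A2) are $O(\nu/N)$. Therefore

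$$\mu_+(1)\Big|_0^t=\int_0^t\left[\mu_+(\Lambda_+)+\mu_-(\Lambda_-)\right]dt'+O\left(\frac{1+\nu t}N\right),\tag{A5}$$

where $\Lambda_s=(\mathcal A_0F_1+\mathcal A_1P_+)^{ss}$. The functions $\Lambda_\pm/\nu$ are uniformly bounded and Lipschitz.

We need $\Lambda_+$ at every fixed point of $v_+$, including the unstable ones. With $\tilde f=f-\kappa z$, Eqs. (5) and (6) give $F_1^{-+}=Z/(4iN\lambda r)$, where

$$Z=(\mathcal A_0P_+)^{-+}=\frac1{4r^2}\left[(1+r)\tilde f-\frac{z^2\tilde f^*}{1+r}\right]+\frac{i\lambda z}{2r^3}.$$

They also give $\langle-|\partial|-\rangle-\langle+|\partial|+\rangle=-\partial\ln(1+r)$.

At a fixed point, $\bar z\tilde f$ is imaginary, and so is $\bar zZ$. The $\sigma_z$ term of $(\mathcal A_0F_1)^{++}$ is proportional to ${\rm Re}(\bar zZ)$ and vanishes. What remains is

$$(\mathcal A_0F_1)^{++}=-\frac{(1+r)^2}{2Nr}{\rm Re}\,\partial\left[\frac Z{r(1+r)}\right]=\frac{\kappa(1+r)^2}{8Nr^4},$$

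because only $\partial\tilde f=-\kappa$ contributes to the real part. In addition,

$$(\mathcal A_1P_+)^{++}=-\kappa\frac{(r+1)^2+(r-1)^2}{8Nr^4}-\gamma\frac{(r-1)^2}{4r^2}.$$

Adding the two gives

$$\Lambda_+=-\Gamma_+\quad\text{at every fixed point of }v_+.\tag{A6}$$

This also confirms Eq. (13) for $s=+$ by a second route.

### 3. Loss of macroscopic coherence

Let $0\le\varphi\le1$ be a fixed smooth function of compact support. We claim that, for any initial state and any $t\ge1/\kappa$,

$$\rho(t)=\rho_{\rm in}+\rho_{\rm out}+o(1),\qquad \rho_{\rm in},\rho_{\rm out}\ge0.\tag{A7}$$

The measures (7) of the two parts are $\varphi^2\mu_s$ and $(1-\varphi^2)\mu_s$, up to $o(1)$ on bounded Lipschitz functions.

Let $\hat D(\beta)$ be the displacement operator. Displace the solution by an amount $\beta(t')$ that rises linearly from $0$ to $\beta$ during the last interval of length $t_0\le1/\kappa$. The displaced solution obeys Eq. (2) with two extra terms.

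The first is a qubit Hamiltonian of norm at most $g|\beta|$. It changes the state by at most $2g|\beta|t_0$.

The second is a drive $\dot\beta+(\kappa-i\Delta)\beta(t')$. This is equivalent to replacing the vacuum input by a coherent field [19] with $n_{\rm in}\le C|\beta|^2/t_0$ photons. The two input states differ by at most $2\sqrt{n_{\rm in}}$ in trace norm, and so do the resulting system states.

Choosing $\kappa t_0=N^{-1/3}$ gives

$$\|[\hat D(\beta),\rho(t)]\|\le C|\beta|N^{1/6}.$$

The operator $X={\rm Op}(\varphi)$ equals $\int\hat\varphi(k)e^{-|k|^2/2N}\hat D(k/\sqrt N)\,d^2k$, where the Fourier transform $\hat\varphi$ decays rapidly. Hence $\|[X,\rho(t)]\|=O(N^{-1/3})$. By polynomial approximation, $Y=\sqrt{1-X^2}$ also commutes with $\rho(t)$ up to $o(1)$. This proves Eq. (A7) with $\rho_{\rm in}=X\rho X$ and $\rho_{\rm out}=Y\rho Y$.

The statement about the measures follows from the product rule ${\rm Op}(F){\rm Op}(F')={\rm Op}(FF')+O(N^{-1/2})$, valid in operator norm for bounded Lipschitz symbols. To see this, note that ${\rm Op}(F)$ is multiplication by $F$ compressed by the coherent-state projector. The kernel of that projector has modulus $(N/\pi)e^{-N|z-z'|^2/2}$, so its commutator with $F$ is $O(N^{-1/2})$ by the Schur test.

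### 4. Capture and branching (Lemma 2)

Let $\theta$ be a smooth nonincreasing function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

*Fluctuations about an orbit.* Let $\zeta(t)$ be an orbit of $v_s$ and put $y=\sqrt N(z-\zeta(t))$. Suppose that initially $\mu_s(1)\to1$ and the distribution of $y$ is tight. Apply Eq. (A4) to $\theta(|z-\zeta|^2/\ell^2)$, with $\ell=Re^{Ct}/\sqrt N$ and $C$ a Lipschitz constant of $v_s$. This shows that both properties persist over bounded times.

Let $\dot k=-J^{\sf T}k$ along the orbit. For bounded $y$, the drift terms of Eq. (A3) acting on $e^{ik\cdot y}$ are $O(N^{-1/2})$. By Eq. (9),

$$\frac{\mathcal K_s}Ne^{ik\cdot y}=\left[-\frac\kappa4|k|^2-\frac18\frac{d|k|^2}{dt}+o(1)\right]e^{ik\cdot y}.$$

Insert $\theta(|y|^2/R^2)e^{ik\cdot y+|k|^2/8}$ in Eq. (A3), and let $N\to\infty$ and then $R\to\infty$. Tightness removes the cutoff terms. The function $\Psi_t(k)=e^{|k|^2/8}\mu_s(e^{ik\cdot y})$ therefore satisfies

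$$\Psi_t(k(t))=\Psi_0(k(0))\exp\left(-\frac\kappa4\int_0^t|k|^2dt'\right)+o(1).\tag{A8}$$

Up to $o(1)$, $\Psi_t$ is the symmetrically ordered characteristic function of the displaced cavity state.

*Part (a).* Choose a positive quadratic form $A$ in $z-z_j$ and a small $\ell_0$ such that $v_s\cdot\nabla A\le-2cA$ for $A\le2\ell_0^2$. The flow carries $K$ into $\{A<\ell_0^2\}$ in a bounded time. We apply Eq. (A4) in three stages:

1. During that bounded time, use $\theta(A/\ell_0^2)$ pulled back along the flow.
2. For as long as required, use $\theta(A/\ell_0^2)$ itself.
3. Use $\theta(A/\ell^2)$, with $\ell$ falling as $e^{-ct}$ from $\ell_0$ to $R/\sqrt N$. This takes a time $O(\ln N)$.

At any time between $T/2$ and $T$, we conclude that

$$\mu_s\{A\le2R^2/N\}\ge1-C/R^2-o(1).$$

Now use Eq. (A8) with $\zeta=z_j$ over the interval from $T-t_1$ to $T$. A final vector $k$ corresponds to the initial vector $e^{J^{\sf T}t_1}k$, which vanishes as $t_1\to\infty$. The tightness bound is independent of $t_1$, so $\Psi_T(k)\to\exp(-k^{\sf T}\Sigma_jk/2)$.

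Pointwise convergence of characteristic functions to that of a state implies convergence in trace norm [20]. The cavity state is therefore $G_j+o(1)$. Since $\mu_s$ concentrates at $z_j$, the qubit tends to the pure state $P_s(z_j)$. The joint state is then $\rho_j+o(1)$.

*Part (b).* If the limiting $z_d$ is not on $W$, part (a) applies. Otherwise the orbit $\zeta(t)$ from the limiting $z_d$ tends to the saddle. The argument below parallels the exit of a classical diffusion from a saddle [21].

Choose coordinates $(u_1,u_2)$ near the saddle, smooth in the parameters, that straighten its invariant manifolds. In a small box $|u_1|,|u_2|\le2\ell_0$, we have $u_1\dot u_1\ge cu_1^2$ and $u_2\dot u_2\le0$. The halves $u_1>0$ and $u_1<0$ lie in the bright and dim basins, respectively.

Let $k(0)=\mathbf n$. Since ${\rm tr}J=-2\kappa$, the vector $k(t)$ is $e^{2\kappa t}v_+(\zeta(t))/|v_+(z_d)|$ rotated by a right angle. It stays normal to $W$ and decays exponentially.

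Fix a large time $t_1$. At $\zeta(t_1)$ we have $\nabla u_1=Lk(t_1)$, where $L\to+\infty$ as $t_1\to\infty$. As a function of the starting point, $u_1$ at time $t_1$ vanishes on $W$ and has gradient $L\mathbf n$. For the orbit from the dark point at finite $N$, the value of $\sqrt Nu_1/L$ therefore tends to $x$.

Start from $\rho_d'$. By Eq. (A8), the distribution of $\sqrt Nu_1/L$ under $\mu_+$ at time $t_1$ tends to a Gaussian with mean $x$ and variance

$$\mathbf n^{\sf T}\Sigma_d\mathbf n+\frac\kappa2\int_0^{t_1}|k|^2dt+\frac14|k(t_1)|^2.$$

If $x=\pm\infty$, the distribution escapes to the corresponding side. The variance tends to $w^2$ as $t_1\to\infty$. For fixed $R$, the mass of $\{u_1\ge2R/\sqrt N\}$ thus tends to $q$ when $N\to\infty$ and then $t_1\to\infty$.

It remains to carry this mass away from the saddle. Let $0\le\psi\le1$ be compactly supported in the bright basin, nondecreasing along the flow, and equal to $1$ on the part of the box with $u_1\ge\ell_0$. The cutoff of part (a), pulled back for a long fixed time, has these properties. Define

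$$\varphi=\psi+(1-\psi)\left[1-\theta(u_1/\ell)\right]\theta(u_2^2/\ell_0^2)$$

inside the box, and $\varphi=\psi$ outside. Here $\ell$ grows as $e^{ct}$ from $R/\sqrt N$ to $\ell_0$.

The second term vanishes near the edges of the box, so $\varphi$ is admissible. Each of $\psi$, $1-\theta(u_1/\ell)$ and $\theta(u_2^2/\ell_0^2)$ is nondecreasing along the flow, and hence so is $\varphi$. When $\ell=\ell_0$ we have $\varphi=\psi$, and we continue with $\psi$ until time $T/2$.

Apply Eq. (A4) and take $N$, $t_1$ and $R$ to infinity in that order. This gives $\liminf\mu_+(\psi)\ge q$ at time $T/2$. The same argument places a mass of at least $1-q$ in a compact subset of the dim basin, so both bounds are equalities. Finally, separate the two parts by Eq. (A7), and apply part (a) to each with $T/2$ in place of $T$. ∎

### 5. Return to the dark state (Lemma 3)

Choose $c_0,C_0>0$ such that $\Gamma_+\ge c_0\nu$ at the fixed points of $v_+$ and $|\Lambda_-|\le C_0\nu$ everywhere. Set $\tau=2/c_0$, and average $\mu_\pm$ over $0\le t\le\tau/\nu$. By Eq. (17) the averages are tight. It suffices to treat a subsequence along which they converge, to limits $\bar\mu_\pm$.

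Dividing Eq. (A3) by $\tau/\nu$ gives $\bar\mu_s(v_s\cdot\nabla\varphi)=0$ for every smooth $\varphi$ of compact support. Each $\bar\mu_s$ is therefore invariant under its flow. Since every orbit converges, it is concentrated on the fixed points.

Let $\bar p=\bar\mu_-(\{z_d\})$. Equations (A5) and (A6) give

$$-1\le\tau\left[-c_0(1-\bar p)+C_0\bar p\right],\qquad\text{so}\qquad \bar p\ge p_0\equiv\frac{c_0}{2(c_0+C_0)}.$$

Take a cutoff $\varphi$ with $\varphi(z_d)=1$ whose support contains no fixed point of $v_+$. The time average of $\mu_-(\varphi^2)$ tends to $\bar p$, and that of $\mu_+(\varphi^2)$ tends to zero. There is therefore a time $t\in[1/\kappa,\tau/\nu-T]$ at which $\mu_-(\varphi^2)\ge p_0/2$ and $\mu_+(\varphi^2)=o(1)$.

Split $\rho(t)$ by Eq. (A7), and apply Lemma 2(a) to the normalized $\rho_{\rm in}$. Then $\rho(t+T)$ equals $(p_0/2)\rho_d$ plus a positive operator, up to $o(1)$.

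For the remaining time $t'\le\tau/\nu$, integration of Eq. (14) gives

$$e^{t'\mathcal L}\rho_d=e^{-\Gamma_dt'}\rho_d+\Gamma_d\int_0^{t'}e^{-\Gamma_du}e^{(t'-u)\mathcal L}\rho_d'\,du+o(1).$$

The integral is positive and $\Gamma_d\le\nu$. Equation (18) follows with $p=p_0e^{-\tau}/2$. ∎
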